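# Earth-bound excited states and the line shape of low-mass luminous dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the photon line of luminous dark matter with the Earth's gravity included. Endothermic scattering can bring a light dark matter particle almost to rest, and the excited state then orbits through the Earth until it decays or downscatters. We solve the transport problem and find a core of half-width $3.7\times10^{-5}\,\delta$, where $\delta$ is the mass splitting, on top of the broad line studied so far. The broad component falls inversely with the lifetime, while the core rate is independent of the lifetime until the orbits saturate. Below saturation, the core dominates for lifetimes above a few times $10^6$ s. We also show that the complete line separately determines the lifetime, the downscattering rate and the absolute density of halo particles above threshold. This gives a sharp halo-independent upper bound on the dark matter mass. The broad component alone admits no such bound.

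## I. INTRODUCTION

Dark matter (DM) may consist of a ground state $\chi_1$ of mass $m$, accompanied by an excited state $\chi_2$ that is heavier by $\delta\ll m$. In luminous dark matter (LDM) [1], halo particles upscatter on nuclei in the Earth, and the decay $\chi_2\to\chi_1\gamma$ is observed underground. The signal is a line at energy $\delta$ whose rate grows with the detector volume.

Bell, Dent, Dutta, Kumar and Newstead [2] studied the Doppler profile of this line, which has a width of order $10^{-3}\delta$. They showed that resolving it helps to reject backgrounds and, for a Maxwellian halo, constrains the mass and velocity dispersion. They also found that resolutions much finer than this width add little discovery power, and that masses above the true value can be hard to exclude. The lifetime $\tau=1/\Gamma$ was absorbed into a free normalization.

Propagation through the Earth has been treated in Refs. [3–8]. The closest to our setting is Ref. [5], which gives the speed distribution of light excited states, including the enhanced density of slow ones. To our knowledge, all of these calculations move $\chi_2$ along straight lines. The signal then falls as $1/\tau$ once the decay length exceeds the Earth's diameter.

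Straight lines fail below the escape speed $v_e=11.2$ km/s. Few excited states are produced that slowly, but they remain for up to a lifetime, whereas the others leave within about a minute. Including them improves on Ref. [2] in three ways:

1. The line acquires a narrow core, whose rate is not suppressed by $1/\tau$.
2. Discovery power keeps improving down to resolutions near $2\times10^{-5}\delta$.
3. The lifetime can be measured, and the mass bounded from above, without a halo model.

Several ingredients are known. Elastic capture by the Earth goes back to Gould [9], and Catena and Kouvaris studied nuclear recoils from the captured particles [10]. Inelastic capture has been studied in the Sun [11]. Van Tilburg showed that slow particles emitted by a star or planet accumulate on bound orbits and saturate through detailed balance [12]. Earth scattering has also been proposed as a way to separate the local density from the cross section [13]. What is new here is the bound component of LDM, its line shape, and the inference that it allows.

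Section II derives the spectrum, and Section III gives the rates at long lifetime. Section IV treats discovery and parameter reconstruction with a high-resolution detector. We conclude in Section V. The appendices contain the exact kinematics and the orbit integrals.

## II. DECAY SPECTRUM IN THE EARTH'S GRAVITATIONAL FIELD

We adopt the particle model of Ref. [2]. Scattering is a spin-independent contact interaction between $\chi_1$ and $\chi_2$, the decay is isotropic, and $m$ is small compared with the nuclear masses $M_A$. Appendix A gives the source for any $m<M_A$. We take the Earth to be spherical and optically thin, with the detector at its surface, $r=R$. We set $c=1$.

Let $N(\mathbf v)$ be the number of halo particles per unit volume and velocity volume in the Earth's frame, so that $\int N\,d^3v=n=\rho/m$. Let $\bar N(v)$ be its average over directions and over the year. The transport equation below is linear with constant coefficients, so the time-averaged signal depends only on the time-averaged halo.

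Upscattering has threshold speed $v_*=\sqrt{2\delta/m}$. An incoming speed $v$ gives an outgoing speed $w=\sqrt{v^2-v_*^2}$. Define

$$
v_*\sum_A n_A(r)\sigma_A=\gamma_0\,h(r),\qquad
G(w)=\frac{v}{v_*}\bar N(v),\qquad N_*=G(0)=\bar N(v_*). \tag{1}
$$

Here $\sigma_A$ is the nuclear cross section far above threshold. The profile $h$ has unit volume average and is fixed by the Earth's composition. Thus $\gamma_0$ is the mean downscattering rate of an excited state at rest.

By Appendix A, the phase-space density $F$ of excited states obeys

$$
\frac{dF}{dt}=\gamma_0\,h\,G(w)-\Big(\Gamma+\gamma_0\,h\,\frac{v}{v_*}\Big)F \tag{2}
$$

along each orbit.

We neglect relative corrections of order $v_e^2/v_*^2$, and the variation of $G$ when $w^2$ changes by about $v_e^2$. For the halos considered below these are effects of a percent or less. This smoothness is our only assumption about the shape of the halo.

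Consider an orbit that meets the surface with speed $w$ at an angle $\theta$ to the vertical. It spends a time $T_{\rm in}$ inside the Earth and $T_{\rm out}$ outside. Define

$$
P=T_{\rm in}+T_{\rm out},\qquad K=\int_{\rm inside}h\,dt,\qquad H=K/P, \tag{3}
$$

with $P=\infty$ for $w\ge v_e$. These are known functions of $w$ and $\theta$. Angle brackets will denote an average over $0<\cos\theta<1$.

The direction-averaged density at the detector is

$$
\boxed{\;\bar F(w)=\frac{\gamma_0\,G(w)}{2}\Big\langle K\coth\frac{\Gamma P+\gamma_0K}{2}\Big\rangle\;} \tag{4}
$$

for every speed. It holds up to a factor between $e^{-\Lambda}$ and $e^{\Lambda}$, where $\Lambda$ is the largest integrated loss rate in one crossing. A crossing lasts at most about $2500$ s, so $\Lambda\lesssim10^{-2}$ when $\tau$ and $1/\gamma_0$ exceed $10^6$ s.

To derive Eq. (4), let $F_\uparrow$ and $F_\downarrow$ be the densities leaving and entering the Earth. For a bound orbit, set $\lambda=\Gamma T_{\rm in}+\gamma_0K$ and $y=\Gamma P+\gamma_0K$. Integrating Eq. (2) along the interior and exterior arcs gives

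$$
F_\uparrow=e^{-\lambda}F_\downarrow+\eta\,\gamma_0KG,\qquad
F_\downarrow=e^{\lambda-y}F_\uparrow , \tag{5}
$$

where $e^{-\lambda}\le\eta\le1$ is the mean survival probability of the newly produced particles. Hence

$$
F_\uparrow+F_\downarrow=\eta\,\gamma_0KG\,\frac{1+e^{\lambda-y}}{1-e^{-y}} . \tag{6}
$$

The ratio of this expression to $\gamma_0KG\coth(y/2)$ lies between $e^{-\lambda}$ and $e^{\lambda}$. For an unbound orbit, $F_\downarrow=0$ and $F_\uparrow=\eta\gamma_0KG$, which is the same result with $y=\infty$. Averaging over directions gives Eq. (4).

Let $x$ be the fractional shift of the photon energy from its rest-frame value. A parent with speed $w\ll1$ gives a uniform distribution on $|x|<w$. The event rate $\mathcal R$ per unit volume therefore satisfies

$$
\frac{d\mathcal R}{dx}=2\pi\Gamma\int_{|x|}^\infty w\bar F(w)\,dw,\qquad
\Gamma\bar F(w)=-\frac{1}{2\pi w}\frac{d^2\mathcal R}{dx^2}\bigg|_{x=w}. \tag{7}
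$$

This is the nonrelativistic form of the relation used in Refs. [2, 14].

Equation (4) revises one conclusion of Ref. [2], which found a cusp at the line center from a production spectrum that stays finite at zero boost. Equation (A1) of that paper imposes only a lower limit on the incoming speed. Kinematics also imposes an upper limit, and the two limits meet as $w\to0$ (Appendix A). The production spectrum per unit energy consequently vanishes like $w$. Since $\bar F(0)$ is finite, Eq. (7) shows that the summit of the line is smooth.

## III. LUMINOUS DARK MATTER WITH LONG LIFETIMES

The spectrum separates into a broad pedestal and a narrow core. For $w\gg v_e$ the orbits are straight, and $\langle K\rangle=\ell/w$ with $\ell=\langle\int h\,dl\rangle$. A homogeneous Earth has $\ell=R$. The pedestal is

$$
\frac{d\mathcal R_p}{dx}=\pi\Gamma\gamma_0\ell\int_{|x|}^\infty G\,dw,\qquad
\mathcal R_p=\tfrac12\Gamma\gamma_0\ell X, \tag{8}
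$$

where

$$
X\equiv4\pi\int_0^\infty wG\,dw=\frac{nP_>}{v_*}. \tag{9}
$$

Here $P_>$ is the fraction of halo particles above threshold, and we used $w\,dw=v\,dv$. This is the straight-line signal. It appears to rise to a cusp, because of the dwell time $1/w$ noted in Ref. [5], but Eq. (8) does not apply at $|x|\lesssim v_e$.

For $w<v_e$ we use $2/y<\coth(y/2)<2/y+1$. The difference between the two bounds is no larger than the unbound expression continued to these speeds, and is negligible. The remainder is the core:

$$
\bar F_c(w)=N_*\Big\langle\frac{\gamma_0H}{\Gamma+\gamma_0H}\Big\rangle,\qquad
\mathcal R_c=\Gamma N_*V_e\Big\{\frac{\gamma_0H}{\Gamma+\gamma_0H}\Big\}. \tag{10}
$$

Here $V_e=4\pi v_e^3/3$, and braces denote an average over the velocity ball $w<v_e$. We write $\bar H=\{H\}$. For a homogeneous Earth $\bar H\simeq0.26$ (Appendix B).

The core is confined to

$$
|E_\gamma-\delta|<v_e\delta=37\ {\rm meV}\times(\delta/{\rm keV}), \tag{11}
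$$

apart from the common recoil shift $\delta^2/2m$. This edge does not depend on the mass, the cross section or the halo.

Two limits are simple. When decay is the faster loss, $\gamma_0\tau\ll1$,

$$
\mathcal R_c=\gamma_0N_*V_e\bar H , \tag{12}
$$

which is independent of the lifetime. In the opposite limit the bound orbits fill to the halo density at threshold, $F=N_*$. The core is then a parabola,

$$
\frac{d\mathcal R_c}{dx}=\pi\Gamma N_*\,(v_e^2-x^2), \tag{13}
$$

independent of the cross section and of the Earth's interior. The bound density at saturation is $\epsilon n$, with $\epsilon=N_*V_e/n$.

Since $0\le H\le h_{\max}$, Eqs. (8) and (10) imply

$$
\frac{\tau/\tau_\times}{1+h_{\max}\gamma_0\tau}\le\frac{\mathcal R_c}{\mathcal R_p}\le\frac{\tau}{\tau_\times},
\qquad
\tau_\times=\frac{\ell X}{2N_*V_e\bar H}. \tag{14}
$$

The crossover time $\tau_\times$ depends only on $X/G(0)$, which is fixed by the shape of the pedestal. Below saturation, the ratio of the two event counts therefore measures $\tau$ without a halo model.

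For numerical examples we use a homogeneous Earth and $\rho=0.3$ GeV/cm³. We take a Maxwellian halo with $v_0=238$ km/s [15] and Earth speed $v_E=250$ km/s, neglecting the Galactic escape cutoff. With $z_\pm=(v_*\pm v_E)/v_0$ and $D=e^{-z_-^2}-e^{-z_+^2}$,

$$
\frac{N_*}{n}=\frac{D}{4\pi^{3/2}v_0v_Ev_*},\qquad
P_>=\frac{{\rm erfc}\,z_-+{\rm erfc}\,z_+}{2}+\frac{v_0D}{2\sqrt\pi\,v_E}. \tag{15}
$$

Table I evaluates these at the values of $\delta/m$ used in Ref. [2].

**Table I.** Benchmark values. The last column is the mass bound of Eq. (20).

| $\delta/m$ | $v_*$ (km/s) | $P_>$ | $\epsilon$ | $\tau_\times$ (s) | $m_{\max}/m$ |
|---|---|---|---|---|---|
| $10^{-7}$ | 134 | 0.96 | $2.4\times10^{-5}$ | $3.7\times10^6$ | 1.09 |
| $5\times10^{-7}$ | 300 | 0.64 | $1.4\times10^{-5}$ | $1.9\times10^6$ | 2.4 |
| $10^{-6}$ | 424 | 0.31 | $6.1\times10^{-6}$ | $1.5\times10^6$ | 11 |

The composition of Ref. [5] gives $\sum_An_AA^2\simeq1.1\times10^{26}$ cm⁻³. For $m=2$ GeV, $\delta=1$ keV and nucleon cross section $\sigma_n$, we then have $\epsilon n\simeq2.1$ m⁻³ and $\gamma_0\simeq3\times10^{-8}\,{\rm s^{-1}}\,(\sigma_n/10^{-42}{\rm cm^2})$. Equation (12) gives about $0.5$ events per m³ yr at $\sigma_n=10^{-42}$ cm². At this mass the neglected $m/M_A$ corrections are tens of percent.

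The core extends the reach of a search even if it is not resolved. Suppose a background-free exposure $\mathcal E$ (volume times time) requires three events, and let $\tau_m=\epsilon n\bar H\mathcal E/3$. For a homogeneous Earth:

- The pedestal supplies three events when $\gamma_0\tau=\tau^2/(\tau_m\tau_\times)$.
- By Eq. (14), the core supplies at least three when $\gamma_0\tau=\tau/(\tau_m-\tau)$.

For $\tau<\tau_m$, the smallest detectable cross section thus decreases by at least the factor

$$
\frac{\tau}{\tau_\times}\Big(1-\frac{\tau}{\tau_m}\Big). \tag{16}
$$

This peaks at $\tau_m/4\tau_\times$, which is about 75 for the example above with $\mathcal E=100$ m³ yr, and grows linearly with exposure. On the other hand, $\mathcal R_c<\epsilon n/\tau$ always. The gain at existing xenon detectors is therefore small, and the effect matters mainly for larger volumes or lighter DM.

We have treated $\sigma_n$ and $\tau$ as independent, but a transition dipole $\mu_\chi$ that causes the decay also scatters. It gives $\Gamma=\mu_\chi^2\delta^3/\pi$ and a contact coupling $e\mu_\chi/2m$ to each proton [6]. The remaining coupling to the nuclear charge vanishes for $\chi_2$ at rest. Slow states therefore have $\sigma_A=\alpha Z^2\mu_\chi^2$, and

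$$
\gamma_0\tau=\frac{\pi\alpha v_*}{\delta^3}\sum_An_AZ^2\simeq6\,\Big(\frac{v_*}{424\ {\rm km/s}}\Big)\Big(\frac{100\ {\rm eV}}{\delta}\Big)^3, \tag{17}
$$

using $\sum_An_AZ^2\simeq2.5\times10^{25}$ cm⁻³. This is negligible at $\delta\gtrsim1$ keV but important near $0.1$ keV. The dipole also de-excites $\chi_2$ on electrons, a loss that we have not calculated and that need not be smaller.

In a pure dipole model all these rates scale as $\mu_\chi^2$, so the bound density is independent of the coupling. The core rate then scales as $\mu_\chi^2$, while the straight-line rate scales as $\mu_\chi^4$.

## IV. THE BOUND CORE WITH HIGH-RESOLUTION DETECTORS

We first consider discovery. For a weak signal on a flat background $B$ per unit energy and exposure, the Asimov significance [16] is $\mathcal Z^2=(\mathcal E/B)\int(d\mathcal R/dE)^2dE$. Let $\sigma_E$ be the Gaussian energy resolution and $\bar w=\int wG\,dw/\int G\,dw$. Relative to the significance $\mathcal Z_p$ of the pedestal alone,

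$$
\frac{\mathcal Z^2}{\mathcal Z_p^2}\ge1+0.9\,\Big(\frac{\mathcal R_c}{\mathcal R_p}\Big)^2\frac{\bar w\,\delta}{v_e\delta+2\sigma_E}. \tag{18}
$$

To see this, note that the pedestal has maximum height $\mathcal R_p/2\bar w\delta$, which smearing cannot increase. Its squared integral is at most $\mathcal R_p^2/2\bar w\delta$. At least 95% of the smeared core lies within $v_e\delta+2\sigma_E$ of the center, so the Cauchy–Schwarz inequality bounds its squared integral below by $0.9\,\mathcal R_c^2/[2(v_e\delta+2\sigma_E)]$. The cross term is positive, and Eq. (18) follows.

Because $\mathcal Z^2\propto1/B$, Eq. (18) is also the increase in the tolerable background. It keeps growing until $\sigma_E\sim v_e\delta/2$.

For any $G$ one has $\int G\,dw\le(2G_{\max}\int wG\,dw)^{1/2}$, which gives $\bar w>160$ km/s in all three benchmarks. Take the 2 GeV example with $\sigma_n=10^{-42}$ cm², $\tau=2\times10^7$ s and the 2 meV resolution of Ref. [2]. Then $\mathcal R_c/\mathcal R_p>6$, and the tolerable background rises by a factor of more than 400.

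We now turn to reconstruction. We show that the normalized, time-averaged line described by Eq. (4) determines $\Gamma$, $\gamma_0$ and $G(w)$ uniquely, provided $N_*>0$. No photon directions are needed. By Eq. (7), the data give $\Phi(w)\equiv\Gamma\bar F(w)$.

1. Just above $v_e$, the hyperbolic cotangent equals one and $G=N_*$. Thus $\Phi=\mathcal A\langle K\rangle/2$ determines $\mathcal A\equiv\Gamma\gamma_0N_*$.

2. At $w=0$ there is a single orbit, the free fall through the center, with values $P_0$ and $K_0$. The relation $\Phi(0)=\tfrac12\mathcal AK_0\coth(y_0/2)$ determines $y_0=\Gamma P_0+\gamma_0K_0$.

3. Choose $w_1<v_e$ such that $P>KP_0/K_0$ in almost every direction. Any $0<w_1<v_e$ works for a homogeneous Earth. In general, $w_1$ near $v_e$ works, because $P$ diverges there and $K$ stays finite. On these orbits
$$
\Gamma P+\gamma_0K=y_0\frac{K}{K_0}+\Gamma\Big(P-\frac{KP_0}{K_0}\Big). \tag{19}
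$$
At fixed $\mathcal A$ and $y_0$, the value $\Phi(w_1)$ is therefore strictly decreasing in $\Gamma$. It determines $\Gamma$, and then $y_0$ determines $\gamma_0$.

4. For $w>v_e$, we obtain $G(w)=2\Phi(w)/(\Gamma\gamma_0\langle K\rangle)$.

The line thus measures the absolute halo density $G$, with no unknown cross section multiplying it. In particular it measures $X$.

Particles above threshold have number density $v_*X$, and their mass density $\sqrt{2\delta m}\,X$ cannot exceed $\rho$. Also, if no halo particle is faster than $v_{\max}$ and $G$ extends to $w_{\max}$, then $w_{\max}^2+2\delta/m\le v_{\max}^2$. Together these give

$$
\boxed{\;\frac{2\delta}{v_{\max}^2-w_{\max}^2}\le m\le m_{\max}\equiv\frac{\rho^2}{2\delta X^2}=\frac{m_{\rm true}}{P_>^2}\;} \tag{20}
$$

The last equality uses Eq. (9) and assumes that $\chi_1$ is all of the DM. When most of the halo is above threshold, the upper bound is close to the true mass. In the first row of Table I it is within 9%, apart from the uncertainty in $\rho$.

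The interval is sharp among hypotheses with $m\ll M_A$. For any $m'$ in its interior, set $v_*'=\sqrt{2\delta/m'}$ and define

$$
\bar N'(v')=\frac{v_*'}{v'}\,G\Big(\sqrt{v'^2-v_*'^2}\Big),\qquad v'>v_*'. \tag{21}
$$

Place the remaining mass density $\rho-\sqrt{2\delta m'}\,X>0$ below threshold. Keep $\Gamma$ fixed, and choose $\sigma_n'$ to keep $\gamma_0$ fixed. The new halo respects $v_{\max}$ and has the same $G$, so it gives the same line.

The core is essential to the upper bound. The pedestal (8) is unchanged under $G\to\xi G$, $\gamma_0\to\gamma_0/\xi$, and taking $\xi$ small makes $m_{\max}$ arbitrarily large. Equation (21) then reproduces the pedestal with any larger mass in the regime $m\ll M_A$. Within that regime, the pedestal alone gives no halo-independent upper bound at any exposure.

A weaker bound needs only the number of core events, and not their distribution. Insert $\Gamma+\gamma_0H\ge2\sqrt{\Gamma\gamma_0H}$ into Eq. (10) and use $\{\sqrt H\}^2\le\bar H$. This gives $\mathcal R_c^2\le\tfrac14\Gamma\gamma_0\bar HN_*^2V_e^2$. Eliminating $\Gamma\gamma_0$ with Eq. (8) and $N_*$ with Eq. (14), we find

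$$
X\ge\frac{8\bar H\,\tau_\times^2\,\mathcal R_c^2}{\ell\,\mathcal R_p}. \tag{22}
$$

Substituting this into Eq. (20) bounds the mass using two event counts and the pedestal shape.

The upper bound remains valid if $\chi_1$ is a subcomponent of the DM. It also survives an invisible decay channel, or an additional loss in matter with the profile $h$, since either one lowers the inferred $X$. It does require contact upscattering to dominate, and must be rederived when the dipole term (17) competes.

These are statements about what the line determines in principle. Separating $\Gamma$ from $\gamma_0$ is best conditioned when $\gamma_0\tau\bar H\sim1$, and we have not forecast the number of events required.

## V. CONCLUSION

We have obtained the line shape of long-lived, low-mass LDM with the Earth's gravity included. Excited states produced below the escape speed form a core more than an order of magnitude narrower than the profile of Ref. [2]. Below saturation its rate does not fall with the lifetime, and it exceeds the straight-line rate for $\tau$ above a few times $10^6$ s.

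The core also changes what can be learned from a signal. Its ratio to the pedestal measures the lifetime, and its saturation separates the halo density from the cross section. The mass is then confined to the sharp interval (20), without assuming a Maxwellian halo.

Our formulas hold for any spherical Earth model, but the numbers use a homogeneous one and will shift when the iron core is included. The detector's rotation speed, at most $0.46$ km/s, slightly blurs the edge of the core. We have neglected the Earth's oblateness, which can exchange angular momentum between orbits, and lunar and solar tides, which mainly affect the widest orbits. An analysis of data should include these effects.

## APPENDIX A: UPSCATTERING AT FINITE NUCLEAR MASS

Let $a=m/(m+M_A)$ and $b=1-a$, with $m<M_A$. Let $v_A^2=2\delta/\mu_A$, where $\mu_A$ is the reduced mass, and $u=\sqrt{v^2-v_A^2}$.

For a contact interaction with unit form factor, $d\sigma/d\Omega=\sigma_Au/(4\pi v)$ in the center-of-mass frame. The outgoing velocity is $\mathbf w=a\mathbf v+bu\,\hat{\mathbf n}$, with $\hat{\mathbf n}$ isotropic. The production rate per unit phase-space volume is therefore

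$$
S_A(\mathbf w)=\frac{n_A\sigma_A}{2\pi b}\int d^3v\,N(\mathbf v)\,\delta_D\big(|\mathbf w-a\mathbf v|^2-b^2u^2\big). \tag{A1}
$$

Using $b^2-a^2=b-a$, the argument of the delta function is $(b-a)(s^2-|\mathbf v-\mathbf v_c|^2)$, where

$$
\mathbf v_c=-\frac{a\,\mathbf w}{b-a},\qquad
s^2=v_{*A}^2+\frac{b^2w^2}{(b-a)^2},\qquad
v_{*A}^2=\frac{2\delta M_A}{m(M_A-m)}. \tag{A2}
$$

Hence

$$
S_A(\mathbf w)=\frac{n_A\sigma_A\,s}{b(b-a)}\times\big[\text{mean of }N\text{ on the sphere }|\mathbf v-\mathbf v_c|=s\big]. \tag{A3}
$$

The contributing speeds lie between $s-|\mathbf v_c|$ and $s+|\mathbf v_c|$, an interval that closes as $w\to0$. The source $S_A$ is finite there, so the production spectrum per unit energy, proportional to $wS_A$, vanishes.

For states of equal spin, the reverse reaction has rate $\gamma_A=n_A\sigma_A\sqrt{w^2+v_A^2}$. It releases the energy $\delta$ and ejects the particle. Taking $a\to0$ in this rate and in Eq. (A3) gives Eq. (2).

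At finite $a$ and $w=0$,

$$
S_A(0)=\gamma_A(0)\Big(\frac{M_A+m}{M_A-m}\Big)^{3/2}\bar N(v_{*A}). \tag{A4}
$$

The core therefore exists whenever the halo contains particles at the stopping speed $v_{*A}$. In Eq. (10), one replaces $\gamma_0HN_*$ and $\gamma_0H$ by the orbit averages of $\sum_AS_A(0)$ and $\sum_A\gamma_A(0)$.

Nuclear motion at speeds of order 1 km/s shifts the argument of the source. Since the source is nearly constant across the bound region, this does not broaden the core.

## APPENDIX B: ORBITS IN A HOMOGENEOUS EARTH

Use units in which $R$ and the surface gravity equal one, so that $v_e=\sqrt2$. Write $\kappa=\cos\theta$.

Inside the Earth the motion is harmonic, $\mathbf r(t)=\mathbf r_0\cos t+\mathbf w\sin t$, with $\mathbf r_0\cdot\mathbf w=-w\kappa$. The first return to $|\mathbf r|=1$ occurs at

$$
K=T_{\rm in}=\arg\big(w^2-1+2iw\kappa\big). \tag{B1}
$$

Outside, the orbit is a Kepler ellipse with semimajor axis $1/k^2$, where $k=\sqrt{2-w^2}$. At exit, its eccentricity $e$ and eccentric anomaly $\psi$ satisfy $e\cos\psi=w^2-1$ and $e\sin\psi=w\kappa k$. Kepler's equation gives

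$$
T_{\rm out}=\frac{2}{k^3}\Big[\arg\big(1-w^2+iw\kappa k\big)+w\kappa k\Big]. \tag{B2}
$$

For $w\le1$ we have $T_{\rm in}\ge\pi/2$ and $T_{\rm out}\le\pi+2$. This proves $\bar H\ge2^{-3/2}\pi/(3\pi+4)>0.08$.

For an estimate, elementary quadrature of $H=T_{\rm in}/P$ over $\kappa$ gives the following values.

| $w$ | 0 | 0.25 | 0.5 | 0.75 | 0.9 | 1 | 1.1 | 1.2 | 1.3 | $\sqrt2$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $\langle H\rangle$ | 1 | 0.92 | 0.81 | 0.64 | 0.47 | 0.28 | 0.14 | 0.07 | 0.03 | 0 |

The trapezoidal rule then gives $\bar H=3\cdot2^{-3/2}\int_0^{\sqrt2}w^2\langle H\rangle\,dw\simeq0.26$. This approximate value enters only the numerical examples.
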